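\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Convergent multiparticle solutions to Einstein's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiparticle expansion of Einstein's equations was introduced as a formal series with nilpotent polarizations. We remove nilpotency and prove that, for weak waves of positive frequency, the series converges to an exact solution. The smallness condition does not depend on the number of waves or on the angles between them. The proof rests on a bound for the multiparticle currents that is uniform over all soft and collinear regions. It holds in any dimension $D\geq4$ and extends to matter couplings and to ungauged supergravity. As applications, we construct real spacetimes in which any number of plane waves collide from arbitrary directions, and we bound tree level $2\to n$ amplitudes by $sC^{n}\prod_{j}\sqrt{s}/E_{j}$ for all polarizations, away from the beam axis. In four dimensions this bound is optimal up to the value of $C$.
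\end{abstract}
\maketitle

\section{Overview}

A gravitational wave is easy to describe while it is weak and alone. Several waves interact through the nonlinear terms of Einstein's equations, and exact descriptions of this interaction have mostly relied on symmetry, as in the collision of two plane waves \cite{KP}. The same nonlinear terms determine the tree level scattering of gravitons \cite{BB}.

The perturbiner method \cite{RS} links the two problems. It expands a classical field in products of plane waves, with Berends-Giele currents \cite{BG} as coefficients. Gomez and Lipinski Jusinskas constructed this expansion for gravity coupled to matter in any dimension \cite{GJ}. It has since been recast in double field theory \cite{CKL} and extended to anti-de Sitter space and to loop integrands, as reviewed in \cite{Review}. These solutions are formal. The polarizations are declared nilpotent, so the expansion generates amplitudes but does not define a metric.

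All orders are under control in special cases. The self-dual perturbiner is an explicit sum over trees \cite{Miller}, and related recursions have been solved for static black holes \cite{DL,CL}. Outside gravity, one-sided Fourier support has been used to solve general evolution equations in spaces of generalized functions \cite{NW}. For amplitudes, the soft behavior and the absence of collinear divergences are understood at each fixed multiplicity \cite{Weinberg,ASS,BK}. The growth at large multiplicity was estimated in \cite{Dvali}, using maximally helicity violating (MHV) amplitudes and a special kinematic limit. For general polarizations, we are not aware of a convergence proof or of a bound uniform in both multiplicity and kinematics.

There are three obstacles. Without nilpotency a wave interacts with itself, and the recursion of \cite{GJ} divides by zero. Nearly parallel waves produce arbitrarily small denominators. Finally, the vertices contain two derivatives, so a worst-case estimate of each term loses a factor of order $n$ at the $n$-th step.

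In this letter we overcome them for waves of positive frequency. We show that, in light-cone gauge, the $n$-particle current is bounded by $C^{n-1}\prod_{j}|\varepsilon_{j}|/z_{j}$, where $\varepsilon_{j}$ are the polarizations, $z_{j}$ are the light-cone momentum fractions, and $C$ depends only on the theory. Convergence and the amplitude bound both follow from this estimate. We treat pure gravity first, then bosonic matter, and finally fermions and supersymmetry.

\section{Field equations and light-cone weights}\label{sec:weights}

Let $D\geq4$ and $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, with $\eta=-2\,du\,dv+dx^{I}dx^{I}$. Indices are moved with $\eta$. We split the Einstein tensor into linear and nonlinear parts,
\begin{equation}
\mathcal{E}_{\mu\nu}=(Lh)_{\mu\nu}+N_{\mu\nu}(h),\label{eq:eom}
\end{equation}
and write $L(k)$ for the action of $L$ on waves $e^{ik\cdot x}$. We will use three standard properties.
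\begin{itemize}
\item[(a)] $N$ is a Lorentz covariant power series in $h$, and each monomial has exactly two derivatives. The absolute values of the coefficients of the monomials of degree $r\geq2$ add up to at most $K_{0}^{r}$, for some constant $K_{0}$. This follows from the geometric series for $g^{\mu\nu}$.
\item[(b)] Gauge variations of $\mathcal{E}$ are linear in $\mathcal{E}$. By the Bianchi identity, $\partial^{\mu}\mathcal{E}_{\mu\nu}$ is a combination of $\mathcal{E}$ and its derivatives, with coefficients that vanish at $h=0$.
\item[(c)] For $k^{2}\neq0$, the kernel of $L(k)$ is pure gauge.
\end{itemize}

We work in a light-cone gauge (cf.~\cite{SS}),
\begin{equation}
h_{v\mu}=0.\label{eq:gauge}
\end{equation}
The \emph{dimension} $d$ of an expression is its number of derivatives. Its boost weight $b$ is the number of lower $u$ indices minus the number of lower $v$ indices. Its \emph{weight} is $w=d+b$:
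\begin{equation}
\begin{array}{c|ccc}
w & 0 & 1 & 2\\ \hline
\text{derivative} & \partial_{v} & \partial_{I} & \partial_{u}\\
\text{field} & h_{IJ} & h_{uI} & h_{uu}\\
\text{equation} & \mathcal{E}_{vv} & \mathcal{E}_{vI} & \mathcal{E}_{IJ}
\end{array}\label{eq:table}
\end{equation}
Up to the normalization of $h$, this is the collinear power counting of \cite{BK}. By (a), the weights of the factors in a monomial add up to the weight of the equation in which it occurs. In the gauge \eqref{eq:gauge}, no factor has negative weight.

We parametrize a future-directed momentum, not parallel to $\partial_{v}$, by
\begin{equation}
k_{v}=-\omega,\qquad k_{I}=\omega\beta_{I},\qquad k_{u}=-\tfrac{1}{2}\omega\mu,\qquad \omega>0.\label{eq:momentum}
\end{equation}
Then $k^{2}=-\omega^{2}\sigma^{2}$, where $\sigma^{2}=\mu-|\beta|^{2}\geq0$.

The null rotations that fix $\partial_{v}$ preserve $\omega$, $\sigma$ and the gauge \eqref{eq:gauge}, and they shift every $\beta$ by a common vector $\alpha$. A field component of weight $w$ changes by terms linear in $\alpha$ times components of weight $w-1$, and terms quadratic in $\alpha$ times components of weight $w-2$. In particular, components of weight zero are invariant. All changes of frame below are null rotations.

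A graviton $j$ has $\sigma_{j}=0$. In the frame $\beta_{j}=0$, its polarization is a symmetric traceless matrix $\varepsilon_{jIJ}$, with all other components zero. We denote the largest absolute value of its entries by $|\varepsilon_{j}|$.

\section{Multiparticle solutions and recursions}\label{sec:currents}

As in \cite{GJ}, a word $P$ is a set of single-particle labels, with momentum $k_{P}=\sum_{j\in P}k_{j}$ and $s_{P}=k_{P}^{2}$. Different labels may carry identical waves. The current $H_{P}$ is the coefficient of $e^{ik_{P}\cdot x}$ in $h$ that is linear in each polarization of $P$. Products of fields become sums over deshuffles $P=Q_{1}\cup\dots\cup Q_{r}$, that is, ordered partitions into nonempty subsets. The equation to solve is
\begin{equation}
\mathcal{E}_{P}=L(k_{P})H_{P}+N_{P}=0,\qquad H_{j}=\varepsilon_{j},\label{eq:rec}
\end{equation}
where $N_{P}$ involves only proper subwords of $P$.

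Applying \eqref{eq:momentum} to $k_{P}$ gives
\begin{equation}
\omega_{P}=\sum_{j\in P}\omega_{j},\qquad\beta_{P}=\sum_{j\in P}\frac{\omega_{j}}{\omega_{P}}\beta_{j},\qquad\mu_{P}=\sum_{j\in P}\frac{\omega_{j}}{\omega_{P}}\mu_{j}.\label{eq:means}
\end{equation}
The \emph{frame of} $P$ is the one with $\beta_{P}=0$, in which $\mu_{P}=\sigma_{P}^{2}$. We define $\|H_{P}\|$ as the smallest number such that, in this frame, every component of weight $w$ obeys
\begin{equation}
|H_{P}^{(w)}|\leq\|H_{P}\|\,\sigma_{P}^{w},\label{eq:norm}
\end{equation}
with $0^{0}=1$. Our main estimate is the following.

\emph{There is a constant $C$, depending only on $D$, such that for any $n$ gravitons with $\omega_{j}>0$ the currents constructed below solve \eqref{eq:rec} and satisfy}
\begin{equation}
\|H_{P}\|\leq\frac{C^{n-1}}{n^{2}}\prod_{j\in P}\frac{|\varepsilon_{j}|}{z_{j}},\qquad z_{j}=\frac{\omega_{j}}{\omega_{P}},\quad n=|P|.\label{eq:main}
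\end{equation}
No angles appear on the right-hand side, and parallel or equal momenta are allowed.

We proceed by induction on $n$, the case $n=1$ being immediate. In any frame, both $|\beta_{Q}|$ and $\sigma_{Q}$ are at most $\mu_{Q}^{1/2}$. Let $X$ be a field component, possibly differentiated, of dimension $d$ and weight $w$. Rotating from the frame of $Q$ and using \eqref{eq:momentum}, we find that its current obeys
\begin{equation}
|X_{Q}|\leq C_{0}\|H_{Q}\|\,\omega_{Q}^{d}\,\mu_{Q}^{w/2},\label{eq:anyframe}
\end{equation}
with $C_{0}$ depending only on $D$. All weights are nonnegative and $\omega_{Q}\leq\omega_{P}$, so (a) gives
\begin{equation}
|N_{P}^{(w)}|\leq\omega_{P}^{2}\sum_{r\geq2}(C_{0}K_{0})^{r}\sum_{P=Q_{1}\cup\dots\cup Q_{r}}\big(\max_{l}\mu_{Q_{l}}\big)^{w/2}\prod_{l=1}^{r}\|H_{Q_{l}}\|.\label{eq:source}
\end{equation}

In the frame of $P$, the three equations in \eqref{eq:table} read
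\begin{subequations}\label{eq:reduced}
\begin{align}
H_{PKK}&=-2N_{Pvv}/\omega_{P}^{2},\\
H_{PuI}&=-2N_{PvI}/\omega_{P}^{2},\\
\delta_{IJ}\big(H_{Puu}+\sigma_{P}^{2}H_{PKK}\big)-\sigma_{P}^{2}H_{PIJ}&=-2N_{PIJ}/\omega_{P}^{2}.
\end{align}
\end{subequations}
For $\sigma_{P}>0$ they have a unique solution: the trace of the last equation fixes $H_{Puu}$, and its traceless part fixes the traceless part of $H_{PIJ}$.

For $\sigma_{P}=0$ all momenta in $P$ are parallel, and every $\mu_{Q}$ with $Q\subset P$ vanishes in this frame. By \eqref{eq:source}, all sources of positive weight vanish too. We then solve \eqref{eq:reduced} by taking $H_{PIJ}\propto\delta_{IJ}$ and $H_{PuI}=H_{Puu}=0$. This accounts for the interaction of a wave with itself.

The other field equations follow as in the Bondi-Sachs hierarchy \cite{Bondi}. Since $\mathcal{E}_{Q}=0$ for all proper subwords, (b) gives $k_{P}^{\mu}\mathcal{E}_{P\mu\nu}=0$. Because $k_{P}^{u}=\omega_{P}\neq0$, this expresses each component with a lower $u$ index through components with fewer such indices. Hence $\mathcal{E}_{P}=0$.

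To estimate the solution, first let $\sigma_{P}>0$. By \eqref{eq:means}, $\max_{l}\mu_{Q_{l}}\geq\mu_{P}=\sigma_{P}^{2}$. Only sources with $w\leq2$ enter \eqref{eq:reduced}, and for them
\begin{equation}
\big(\max_{l}\mu_{Q_{l}}\big)^{w/2}\leq\sigma_{P}^{w}\sum_{l=1}^{r}\frac{\mu_{Q_{l}}}{\mu_{P}}.
\end{equation}
After dividing each equation and each unknown of weight $w$ by $\sigma_{P}^{w}$, the left-hand side of \eqref{eq:reduced} becomes a fixed invertible matrix. The $r$ values of $l$ contribute equally to the sum over deshuffles. Therefore
\begin{equation}
\|H_{P}\|\leq\sum_{r\geq2}K^{r}\sum_{P=Q_{1}\cup\dots\cup Q_{r}}\frac{\mu_{Q_{1}}}{\mu_{P}}\prod_{l=1}^{r}\|H_{Q_{l}}\|,\label{eq:majorant}
\end{equation}
with a constant $K\geq\max(K_{0},D)$ that depends only on $D$. For $\sigma_{P}=0$ only the source of weight zero occurs, and \eqref{eq:majorant} holds with every $\mu_{j}$ replaced by $1$.

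\subsection*{Summing the deshuffles}

The ratio $\mu_{Q_{1}}/\mu_{P}$ can be of order $n$ even when all $\omega_{j}$ are equal. We now show that it is bounded on average. Take any $\omega_{j}>0$ and $\mu_{j}\geq0$, with $\mu_{Q}$ as in \eqref{eq:means}. For $\lambda\geq0$ and $1\leq t\leq n$,
\begin{equation}
\sum_{Q\subset P,\ |Q|=t}\mu_{Q}\,\omega_{Q}^{t}\,(\lambda+\omega_{P\setminus Q})^{n-t}\leq\mu_{P}\,\omega_{P}\,(\lambda+\omega_{P})^{n-1}.\label{eq:abel}
\end{equation}
Sums of this kind appear in the Abel-Hurwitz identities \cite{Hurwitz}. Here is a direct proof of the inequality.

Insert $\mu_{Q}\omega_{Q}=\sum_{j\in Q}\mu_{j}\omega_{j}$ and compare the coefficients of $\mu_{j}\omega_{j}$. With $p_{Q}=\omega_{Q}/(\lambda+\omega_{P})$, it is enough to show that
\begin{equation}
\sum_{Q\ni j,\ |Q|=t}p_{Q}^{t-1}(1-p_{Q})^{n-t}\leq1.
\end{equation}
Let $U_{i}$, $i\neq j$, be independent and uniform in $[0,1]$. The summand is the probability that $\{i:U_{i}\leq p_{Q}\}=Q\setminus\{j\}$. The sets $\{i:U_{i}\leq p\}$ are nested as $p$ varies, so two of the same size coincide. The events for different $Q$ are therefore disjoint, which proves \eqref{eq:abel}.

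Now put $a_{Q}=\omega_{Q}^{|Q|}/|Q|^{2}$, where the inverse square is the usual device of the majorant method. Since
\[
\sum_{t=1}^{n-1}\frac{n^{2}}{t^{2}(n-t)^{2}}\leq\sum_{t=1}^{n-1}\Big(\frac{2}{t^{2}}+\frac{2}{(n-t)^{2}}\Big)<7,
\]
equation \eqref{eq:abel} with $\lambda=0$ gives the case $r=2$ of
\begin{equation}
\sum_{P=Q_{1}\cup\dots\cup Q_{r}}\mu_{Q_{1}}\,a_{Q_{1}}\cdots a_{Q_{r}}\leq7^{r-1}\mu_{P}\,a_{P}.\label{eq:conv}
\end{equation}
The general case follows by merging the first two blocks repeatedly.

The induction hypothesis says that $\|H_{Q}\|\leq C^{|Q|-1}a_{Q}\prod_{j\in Q}|\varepsilon_{j}|/\omega_{j}$ for proper subwords. Inserting it in \eqref{eq:majorant} and using \eqref{eq:conv}, we obtain
\begin{equation}
\|H_{P}\|\leq\Big[K\sum_{r\geq2}(7K/C)^{r-1}\Big]\,C^{n-1}a_{P}\prod_{j\in P}\frac{|\varepsilon_{j}|}{\omega_{j}}.
\end{equation}
The bracket equals $1$ for $C=7K(K+1)$. This completes the proof of \eqref{eq:main}.

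\section{Convergence and exact solutions}\label{sec:convergence}

Take a finite or countable family of waves with $\omega_{j}>0$ and $\bar{\mu}=\sup_{j}\mu_{j}<\infty$. This excludes an arbitrarily small cone of directions around $\partial_{v}$, and for a finite family it is only a choice of axes. Allowing each wave to occur any number of times, we define
\begin{equation}
g_{\mu\nu}(x)=\eta_{\mu\nu}+\sum_{n\geq1}\frac{1}{n!}\sum_{j_{1},\dots,j_{n}}H_{j_{1}\dots j_{n}\,\mu\nu}\,e^{i(k_{j_{1}}+\dots+k_{j_{n}})\cdot x}.\label{eq:series}
\end{equation}
For any length $\ell>0$ and $x\in\mathbb{C}^{D}$, let
\begin{equation}
F(x)=\sum_{j}|\varepsilon_{j}|\,\frac{e^{\ell\omega_{j}}}{\ell\omega_{j}}\,\big|e^{ik_{j}\cdot x}\big|.\label{eq:F}
\end{equation}

\emph{In the interior $\Omega$ of the set $CF(x)<1$, the series \eqref{eq:series} and all its derivatives converge absolutely and locally uniformly. The sum is a nondegenerate holomorphic solution of Einstein's equations.}

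To see this, combine \eqref{eq:main} and \eqref{eq:anyframe} with
\begin{equation}
\frac{\omega_{P}^{n}}{n!}\leq\ell^{-n}e^{\ell\omega_{P}}=\prod_{j\in P}\frac{e^{\ell\omega_{j}}}{\ell}.\label{eq:factor}
\end{equation}
The sums over $j_{1},\dots,j_{n}$ factorize. For a component of weight $w$, the absolute values of the terms of order $n$ add up to at most $C_{0}\bar{\mu}^{w/2}C^{n-1}F^{n}/n^{2}$, which is summable in $\Omega$.

Next, take a small closed cube of values of $\operatorname{Im}x$ inside $\Omega$. On the concentric cube of half the size, $|k_{P}|^{q}|e^{ik_{P}\cdot x}|$ is at most a $P$-independent constant times the sum of $|e^{ik_{P}\cdot x}|$ over the vertices of the larger cube, for each fixed $q\geq0$. This gives locally uniform convergence of the series and of its derivatives.

It remains to justify substitution in $N(h)$. A monomial of $N$ has dimension two and weight at most four, so all but a bounded number of its factors are undifferentiated components of weight zero. These components are frame independent, so the absolute values of their terms add up to at most
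\[
\sum_{n\geq1}\frac{C^{n-1}F^{n}}{n^{2}}<\frac{2}{C}<\min\Big(\frac{1}{K_{0}},\frac{1}{D}\Big).
\]
By (a), the substituted series converges absolutely and may be rearranged. Products of series of the form \eqref{eq:series} have deshuffle sums as coefficients, so $\mathcal{E}$ is again of that form, with coefficients $\mathcal{E}_{P}=0$. Finally, $\det g=-\det(\delta_{IJ}+h_{IJ})\neq0$ because $|h_{IJ}|<1/D$. This proves the claim.

For example, let $\omega_{-}\leq\omega_{j}\leq\omega_{+}$ and choose $\ell=1/\omega_{+}$. The complex metric \eqref{eq:series} then exists on all of $\mathbb{R}^{D}$ whenever
\begin{equation}
\sum_{j}|\varepsilon_{j}|<\frac{\omega_{-}}{eC\,\omega_{+}}.
\end{equation}
Neither the number of waves nor their relative angles enter this condition. The proof also covers wave packets, with the sums over $j$ replaced by integrals.

\subsection*{Real spacetimes}

Take finitely many pairwise nonparallel waves with real polarizations. Every term of \eqref{eq:eom} has two derivatives, so the factors of $i$ cancel in \eqref{eq:rec} and the currents are real. For the same reason, the functions $g_{\mu\nu}(ix)$ again solve Einstein's equations. Replacing $e^{ik\cdot x}$ by $e^{-k\cdot x}$ in \eqref{eq:series} thus gives a real analytic vacuum metric on the region
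\begin{equation}
C\sum_{j}\frac{|\varepsilon_{j}|}{\ell\omega_{j}}\,e^{\ell\omega_{j}-k_{j}\cdot x}<1,\qquad x\in\mathbb{R}^{D}.
\end{equation}
It is Lorentzian because $\delta_{IJ}+h_{IJ}$ is positive definite.

This region is convex, is preserved by translations to the past, and is nonempty for any polarizations. Along $x-\lambda k_{j}$ with $\lambda\to\infty$, every exponential except the $j$-th tends to zero. The metric then tends to the series built from wave $j$ alone, which is an exact plane wave in Rosen form. The solution therefore describes the collision of any number of plane waves with exponential fronts, arriving from arbitrary directions, up to a finite amplitude.

\section{Tree level amplitudes}\label{sec:amplitudes}

Consider the process $p_{a}+p_{b}\to k_{1}+\dots+k_{n}$, with $n\geq2$, in the center of mass frame, and let $s=-(p_{a}+p_{b})^{2}$. The outgoing momenta are pairwise nonparallel, with energies $E_{j}$ and angles $\theta_{j}$ to $p_{a}$. Let $P=1\dots n$, and give the letter $a$ the momentum $-p_{a}$, so that $k_{aP}=p_{b}$. The amplitude is
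\begin{equation}
\mathcal{M}_{n+2}=\varepsilon_{b}\cdot N_{aP},\label{eq:amp}
\end{equation}
where \eqref{eq:rec} is solved for all proper subwords of $aP$. In the gauge of \cite{GJ}, $L(k)H=\tfrac{1}{2}k^{2}(H-\tfrac{1}{2}\eta\operatorname{tr}H)$, so the amplitude defined there is \eqref{eq:amp} times the constant $-2\kappa$.

We may choose the gauge separately for each word, provided $s_{Q}\neq0$ for proper subwords with $|Q|\geq2$. Indeed, at a shortest word $Q$ where two solutions with the same physical polarizations differ, the difference is pure gauge by (c). A diffeomorphism with parameter proportional to $e^{ik_{Q}\cdot x}$ removes it and affects only words containing $Q$. Finitely many such steps identify the two solutions. Since $\varepsilon_{b}\cdot L(p_{b})=0$, the amplitude equals $\varepsilon_{b}\cdot\mathcal{E}_{aP}$. By (b) this is unchanged at each step, because $\mathcal{E}$ vanishes on proper subwords.

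\emph{Let $\theta_{0}>0$. If $\theta_{0}\leq\theta_{j}\leq\pi-\theta_{0}$ for all $j$, then}
\begin{equation}
|\mathcal{M}_{n+2}|\leq s\,|\varepsilon_{a}||\varepsilon_{b}|\prod_{j=1}^{n}\Big(C'\,|\varepsilon_{j}|\,\frac{\sqrt{s}}{E_{j}}\Big),\label{eq:ampbound}
\end{equation}
\emph{where $C'$ depends only on $D$ and $\theta_{0}$.}

Here $|\varepsilon_{a}|$ and $|\varepsilon_{b}|$ are the largest components in the center of mass frame. Thus one soft pole per emitted graviton bounds the amplitude even when the gravitons are hard or nearly collinear with each other. For equal energies, the growth is at most $n!$ times an exponential.

For the proof, set $s=1$ by homogeneity and take $\partial_{v}$ along $p_{b}$, with $\omega_{P}=1/\sqrt{2}$. Then $z_{j}=E_{j}(1+\cos\theta_{j})$. Put $y_{j}=E_{j}(1-\cos\theta_{j})$ and $\tau=\tan^{2}(\theta_{0}/2)$, and write $z_{S},y_{S}$ for sums over $S\subset P$. The angular condition gives $y_{j}\geq\tau z_{j}$ and $\mu_{j}=2y_{j}/z_{j}\leq2/\tau$. The word $aS$ has momentum $q_{S}=k_{S}-p_{a}$, whose components are at most $1$ in absolute value, and
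\begin{equation}
q_{S}^{2}=(1-z_{S})\,y_{S}+k_{SI}k_{SI}\geq\tau z_{S}(1-z_{S}).\label{eq:tchannel}
\end{equation}

As in \cite{AK}, we regard particle $a$ as moving through the field of the others. For words without $a$ we use the currents of Section~\ref{sec:currents}. For words with $a$, the source has the form
\begin{equation}
N_{aS}=\sum_{\emptyset\neq Q\subset S}V_{Q,S}\,H_{a(S\setminus Q)}.\label{eq:chain}
\end{equation}
The matrix $V_{Q,S}$ is a sum over deshuffles of $Q$ into $r\geq1$ blocks. All momenta and all $\mu_{j}$ are bounded. Hence (a), \eqref{eq:anyframe}, \eqref{eq:main} and \eqref{eq:conv}, the last with $\mu_{j}=1$, bound its operator norm by
\begin{equation}
\sum_{r=1}^{|Q|}K_{1}^{r}\,7^{r-1}C^{|Q|-r}a_{Q}\prod_{j\in Q}\frac{|\varepsilon_{j}|}{\omega_{j}}\;\leq\;b_{Q}\equiv B^{|Q|}z_{Q}^{|Q|}\prod_{j\in Q}\frac{|\varepsilon_{j}|}{z_{j}}.
\end{equation}
The constants $K_{1}$ and $B$, like $A$ and $K_{2}$ below, depend only on $D$ and $\theta_{0}$.

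By (b) the source $N_{aS}$ is conserved. For $\emptyset\neq S\neq P$ we can therefore solve \eqref{eq:rec} with the covariant propagator,
\[
H_{aS}=-\frac{2}{q_{S}^{2}}\Big(N_{aS}-\frac{\eta\operatorname{tr}N_{aS}}{D-2}\Big).
\]
By \eqref{eq:tchannel}, this propagator has norm at most $A/\min(z_{S},1-z_{S})$. Iterating \eqref{eq:chain}, with $S_{l}=Q_{1}\cup\dots\cup Q_{l}$, gives
\begin{equation}
|\mathcal{M}_{n+2}|\leq K_{2}|\varepsilon_{a}||\varepsilon_{b}|\sum_{r\geq1}\ \sum_{P=Q_{1}\cup\dots\cup Q_{r}}\ \prod_{l=1}^{r}b_{Q_{l}}\prod_{l=1}^{r-1}\frac{A}{\min(z_{S_{l}},1-z_{S_{l}})}.
\end{equation}

Cut each chain at the first block for which $z_{S_{l}}>1/2$, and read the part after this block backwards. The double sum is then at most $\sum f_{S}\,b_{Q}\,f_{T}$, taken over partitions of $P$ into $S,Q,T$ with $S$ and $T$ possibly empty, where
\begin{equation}
f_{\emptyset}=1,\qquad f_{S}=\frac{A}{z_{S}}\sum_{\emptyset\neq Q\subset S}b_{Q}\,f_{S\setminus Q}.
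\end{equation}
With $B_{1}=(1+A)B$, we claim that
\begin{equation}
f_{S}\leq B_{1}^{|S|}(1+z_{S})^{|S|}\prod_{j\in S}\frac{|\varepsilon_{j}|}{z_{j}}.
\end{equation}
Indeed, \eqref{eq:abel} with $\lambda=\mu_{j}=1$ gives
\[
\sum_{Q\subset S,\ |Q|=t}z_{Q}^{t}(1+z_{S\setminus Q})^{|S|-t}\leq z_{S}(1+z_{S})^{|S|-1},
\]
and the induction closes because $A\sum_{t\geq1}(B/B_{1})^{t}=1$.

There are at most $3^{n}$ triples $S,Q,T$, so the double sum is at most $(6B_{1})^{n}\prod_{j}|\varepsilon_{j}|/z_{j}$. Since $z_{j}\geq(1-\cos\theta_{0})E_{j}$, this proves \eqref{eq:ampbound}.

\subsection*{Saturation of the bound}

In $D=4$, let $a,b$ have negative helicity and the others positive helicity, in the all-outgoing convention. Up to a constant normalization for each leg and an overall constant, the amplitude is given by the tree formula proposed in \cite{BDPR} and proved in \cite{NSVW},
\begin{equation}
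\mathcal{M}^{\rm MHV}_{n+2}=\langle ab\rangle^{6}\sum_{\text{trees}}\ \prod_{\text{edges }ij}\frac{[ij]}{\langle ij\rangle}\ \prod_{j=1}^{n}\big(\langle ja\rangle\langle jb\rangle\big)^{\deg j-2},
\end{equation}
where the trees have vertices $1,\dots,n$.

Place all outgoing momenta in the plane $\theta_{j}=\pi/2$, with spinors $\sqrt{E_{j}}\,(1,e^{i\varphi_{j}})$. Up to constant phases,
\[
\frac{[ij]}{\langle ij\rangle}=e^{-i(\varphi_{i}+\varphi_{j})},\qquad\langle ja\rangle\langle jb\rangle=\sqrt{s}\,E_{j}\,e^{i\varphi_{j}}.
\]
Every tree then has the same phase. Cayley's formula $\sum_{\text{trees}}\prod_{j}E_{j}^{\deg j-1}=(\sum_{j}E_{j})^{n-2}$ and $\sum_{j}E_{j}=\sqrt{s}$ give
\begin{equation}
|\mathcal{M}^{\rm MHV}_{n+2}|=s\prod_{j=1}^{n}\frac{\sqrt{s}}{E_{j}}.
\end{equation}
The dependence of \eqref{eq:ampbound} on the multiplicity and on the energies is therefore attained, up to the value of $C'$.

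\section{Matter coupled to gravity}\label{sec:matter}

First add finitely many massless scalars and Abelian $p$-form potentials, $1\leq p\leq D-2$, rescaled to be dimensionless. We assume a real gauge invariant action with standard kinetic terms, exactly two derivatives in every term, and couplings analytic near zero field. This includes Einstein-Maxwell theory, sigma models, and dilaton and axion couplings.

Let $H_{P}$ and $\mathcal{E}$ now collect all currents and all field equations. Properties (a)--(c) still hold, with Noether's identities supplying (b) for each gauge field. We set to zero every field component with a lower $v$ index, and retain the equations without a lower $u$ index. The remaining fields have weights between $0$ and $2$, and the retained equations have weights at most $2$. In its own frame, a physical polarization has only components of weight zero. Thus \eqref{eq:anyframe} and \eqref{eq:source} are unchanged, and we only need a replacement for \eqref{eq:reduced}.

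The retained linear system is square. For $\sigma_{P}>0$ it is also injective. A solution of the homogeneous system solves all the linear equations by (b), so it is pure gauge by (c). A pure gauge field without $v$ components vanishes when $k_{v}\neq0$. For a form $A$ this follows by contracting $k\wedge A=0$ with $\partial_{v}$. For $k_{\mu}\xi_{\nu}+k_{\nu}\xi_{\mu}$ it follows from the $vv$ component and then the $v\nu$ components.

In the frame of $P$, the matrix entry from a field of weight $w'$ to an equation of weight $w$ is a polynomial in $k_{Pv},k_{Pu}$ of dimension $2$ and weight $w-w'$. It is therefore a constant times $\omega_{P}^{2}\sigma_{P}^{w-w'}$. The same rescaling as before produces a fixed invertible matrix, which gives \eqref{eq:majorant}. For $\sigma_{P}=0$, the only equation of weight zero is still $\mathcal{E}_{vv}$, and we solve it as before.

The covariant propagators of the new fields are constant matrices divided by $q^{2}$. All results of Sections~\ref{sec:currents}--\ref{sec:amplitudes} other than the MHV example therefore extend to these theories, with constants depending on the theory.

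The two bosonic examples of \cite{GJ} contain a mass scale. We now extend the current bound \eqref{eq:main}, and with it the convergence of \eqref{eq:series}, to both.

\subsection{Massive scalar}

Add a minimally coupled real scalar obeying $(\Box_{g}-m^{2})\phi=0$. Its letters have $\mu_{j}=|\beta_{j}|^{2}+m^{2}/\omega_{j}^{2}$. We assign dimension one and weight one to $m$. Words without scalar letters are unaffected.

If $P$ has at least two scalar letters, then $-s_{P}\geq4m^{2}$. Hence $m\leq\tfrac{1}{2}\omega_{P}\sigma_{P}$, so a factor of $m$ in the source is estimated like a derivative of weight one. The scalar denominator obeys $|s_{P}+m^{2}|\geq\tfrac{3}{4}\omega_{P}^{2}\sigma_{P}^{2}$. This gives \eqref{eq:majorant} again.

If $P$ has exactly one scalar letter, say $1$, the symmetry $\phi\to-\phi$ leaves only the scalar current. In the frame of $P$, put $\mu'_{j}=|\beta_{j}|^{2}$ and define $\mu'_{Q}$ by \eqref{eq:means}. The denominator is
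\begin{equation}
\Delta=-s_{P}-m^{2}=\omega_{P}^{2}\,\mu'_{P}+m^{2}\,\frac{\omega_{P}-\omega_{1}}{\omega_{1}}.
\end{equation}
Each term of the source has one factor of $\phi$, which carries the letter $1$, and its other blocks are massless. The estimate \eqref{eq:anyframe} holds with $\mu'$ in place of $\mu$, except for the contribution $m^{2}/2\omega_{1}$ of $\partial_{u}$ acting on $\phi$.

In the gauge \eqref{eq:gauge} we have $g^{u\mu}=\eta^{u\mu}$, so the only nonlinear term with a $u$ derivative of $\phi$ is $-(\partial_{v}\log\sqrt{-g})\,\partial_{u}\phi$. Here $\partial_{v}$ acts on massless blocks and contributes at most $\omega_{P}-\omega_{1}$. The product of the two contributions is at most $\Delta/2$.

Consequently \eqref{eq:majorant} holds with $\mu_{Q_{1}}/\mu_{P}$ replaced by $1+\mu'_{Q_{1}}/\mu'_{P}$, where the second term is absent if $\mu'_{P}=0$. Inequality \eqref{eq:conv} applies to each term. This proves \eqref{eq:main} with a constant independent of $m$.

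\subsection{Yang-Mills theory}

With a dimensionless gauge field, the field strength is $\partial_{\mu}A_{\nu}-\partial_{\nu}A_{\mu}+\Lambda[A_{\mu},A_{\nu}]$, where $\Lambda\propto g_{\rm YM}/\sqrt{\kappa}$ has dimension one and weight one. Gluons have collinear poles, so some separation is needed. We assume that any two gluons either have commuting color factors or satisfy $-2k_{i}\cdot k_{j}\geq\delta^{2}$, for a fixed $\delta>0$. This allows every finite family of nonparallel gluons, with arbitrary repetitions.

If all color factors in $P$ commute, induction shows that the gauge currents of its subwords lie in their span. Then $\Lambda$ drops out of $N_{P}$. Otherwise $-s_{P}\geq\delta^{2}$, because all momenta are future-directed, and so
\[
|\Lambda|\leq\frac{|\Lambda|}{\delta}\,\omega_{P}\sigma_{P}.
\]
Each of the at most two factors of $\Lambda$ in a monomial is then estimated like a derivative of weight one. Hence \eqref{eq:majorant} and \eqref{eq:main} hold, with $C$ depending also on the gauge algebra and on $|\Lambda|/\delta$. The neutral massive scalar can be included at the same time, since its equation does not contain $\Lambda$.

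\section{Fermions and supersymmetry}

We return to theories without a mass scale and add spinors and gravitini. We use the symmetric vielbein $\sqrt{1+h}$ and eliminate the spin connection by its field equation. Fermionic polarizations are odd elements of a Grassmann algebra, and $|\cdot|$ is the sum of the absolute values of the coefficients. This norm is submultiplicative.

Assign dimension $\tfrac{1}{2}$ to each fermion, and let the two light-cone halves of a spinor index have boost weights $\pm\tfrac{1}{2}$. We keep the assumptions of Section~\ref{sec:matter}, now requiring every term of the Lagrangian to have dimension two and every gravitino to gauge a supersymmetry. This covers minimally coupled massless fermions and ungauged supergravities with a conventional covariant action, including the eleven-dimensional one \cite{CJS}.

In the gauge $\psi_{v}=0$, the weights are $0,1$ for a spinor and for $\psi_{I}$, and $1,2$ for $\psi_{u}$. A field of dimension $d$ has an equation of dimension $2-d$, so equations without a lower $u$ index again have weight at most $2$. We include a factor $\omega_{P}^{d}$ on the right-hand side of \eqref{eq:norm} and set $|\varepsilon_{j}|=\|H_{j}\|$. Then \eqref{eq:anyframe} is unchanged, and $\omega_{P}^{2}$ in \eqref{eq:source} becomes $\omega_{P}^{2-d}$.

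A pure gauge gravitino $k_{\mu}\chi$ with $\psi_{v}=0$ vanishes. The retained linear system is therefore still invertible for $\sigma_{P}>0$, and its entries are constants times $\omega_{P}^{2-2d}\sigma_{P}^{w-w'}$.

For $\sigma_{P}=0$ there is a new equation of weight zero for each gravitino. It is one half of the $v$ component of the Rarita-Schwinger equation, whose linear part is proportional to $\omega_{P}\Gamma^{I}\psi_{I}$. Since $\Gamma^{I}\Gamma_{I}=D-2$, we solve it by $\psi_{I}=\Gamma_{I}\chi$ with $\chi$ of weight zero. In both cases we recover \eqref{eq:majorant}, and hence \eqref{eq:main}.

For fermionic components, \eqref{eq:factor} is replaced by $(\ell\omega_{P})^{n+1/2}/n!\leq(n+1)e^{\ell\omega_{P}}$. The series still converges for $CF<1$, and the rest of the convergence proof is unchanged.

For amplitudes, the covariant propagators act on a spinor source $J$ and a conserved gravitino source $J_{\mu}$, up to constant factors, as
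\begin{equation}
\frac{q\cdot\Gamma}{q^{2}}\,J,\qquad\frac{q\cdot\Gamma}{q^{2}}\Big(J_{\mu}-\frac{\Gamma_{\mu}\Gamma^{\nu}J_{\nu}}{D-2}\Big).
\end{equation}
Their numerators are bounded at $s=1$, which is all that Section~\ref{sec:amplitudes} requires. Thus \eqref{eq:ampbound} holds for all external states of these theories, with the spinors of $a$ and $b$ measured in units of $s^{1/4}$.

\section{Final remarks}

We have shown that, for positive frequencies, the formal multiparticle solutions of \cite{GJ} can be completed to convergent ones. Two facts drive the proof. In light-cone gauge, the powers of the invariant mass in the sources match those in the linear operator, so all angular dependence reduces to the ratio $\mu_{Q}/\mu_{P}$. That ratio is a weighted mean, and \eqref{eq:abel} bounds its sum over deshuffles.

The sign condition on the frequencies cannot be dropped from \eqref{eq:main}. With both signs, the three-graviton current has a pole at nonparallel real momenta, whose residue is the four-graviton amplitude. In particular, we make no claim about real oscillating superpositions, which contain both $k$ and $-k$. Our real solutions have exponential profiles.

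The amplitude bound has been established for theories without a mass scale and away from the beam axis. General massive spectra, where thresholds make denominators vanish, would need a separate analysis. We have not optimized the constants, and it remains open how far the colliding-wave spacetimes extend beyond the region found here.

\end{document}
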